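# ALL ACTIONS OF KAZHDAN LATTICES ON FREE SOLVABLE GROUPS ARE FINITE

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Bridson and Wade [6] proved that an irreducible lattice of higher rank has only finite images in the outer automorphism group of a free group. On the abelianization of the free group, by contrast, such a lattice may act faithfully. We determine where in the derived series the change takes place: it is at the very first step.

Let $F$ be free of rank $n\ge2$, let $F^{(d)}$ be its $d$-th derived subgroup, and let $\Phi_d=F/F^{(d)}$ be the free solvable group of length $d$.

**1.1 Theorem.** *Let $\Gamma$ be a lattice in a connected linear semisimple Lie group which has no compact factors and has Kazhdan's property (T). Then for all $n\ge 2$ and $d\ge2$, every homomorphism $\Gamma\to\operatorname{Out}(\Phi_d)$ has finite image.*

In particular, for $n\ge3$ no subgroup of finite index in $GL_n(\mathbb Z)$ lifts to $\operatorname{Out}(\Phi_2)$. To my knowledge even this case was not known.

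**1.2** No nilpotent quotient of $\Phi_d$ can account for Theorem 1.1. The group $GL_n(\mathbb Q)$ acts on the rational Lie algebra of each lower central quotient, so a subgroup of finite index in $GL_n(\mathbb Z)$ acts on the quotient itself.

The results for free groups do not apply either. Bridson and Farb [5] treated non-uniform lattices of higher rank, and [6] the general case. Other proofs are due to Handel and Mosher [18] and to Guirardel and Horbez [17, Appendix], and there is a version for cocycles [16]. All of these use the geometry or the subgroup structure of $\operatorname{Out}(F)$, and a homomorphism to $\operatorname{Out}(\Phi_d)$ has no reason to lift to $\operatorname{Out}(F)$.

**1.3** We shall use only the following features of a lattice. Let $\mathbf G\subset SL_m$ be a connected semisimple $\mathbb Q$-group with Lie algebra $\mathfrak g$, and let $\Gamma$ have finite index in $\mathbf G(\mathbb Z)$. Consider the conditions:

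(a) Every finite-dimensional complex representation of a finite index subgroup of $\Gamma$ agrees, on a smaller finite index subgroup, with an algebraic representation of $\mathbf G(\mathbb C)$.

(b) $\Gamma$ is Zariski dense in $\mathbf G$, and its closure in $\mathbf G(\mathbb Q_p)$ is open for every prime $p$.

(c) Every simple factor of $\mathbf G(\mathbb C)$ has rank at least two.

An irreducible lattice as in 1.1 has a finite index subgroup of this kind, with $\mathbf G$ simply connected and almost $\mathbb Q$-simple. Arithmeticity and (a) are the theorems of Margulis [20], Corlette [9] and Gromov–Schoen [13]; see [4, §2] for this formulation, and also [12, Theorem 3.7]. Condition (b) is Borel density together with strong approximation [21]. Condition (c) holds because the factors are Galois conjugate and $SL_2(\mathbb R)$, $SL_2(\mathbb C)$ lack property (T).

Write $\Phi=\Phi_2$ for the free metabelian group. Theorem 1.1 will be reduced to the next statement.

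**Main Theorem.** *Let $\Gamma$ satisfy* (a), (b), (c). *For every homomorphism $\varphi:\Gamma\to\operatorname{Out}(\Phi)$, the induced action on $\Phi/\Phi'=\mathbb Z^n$ has finite image.*

**1.4** By (a), each character $\chi$ of $\Phi$ of finite order gives a representation $\rho_\chi$ of $\mathbf G$ on $H^1(\Phi,\mathbb C_\chi)$. We attach to it the trace form
$$B_\chi(\xi)=\operatorname{tr}\,d\rho_\chi(\xi)^2,\qquad \xi\in\mathfrak g(\mathbb C),$$
and compute this invariant twice, at the finite places and at the infinite one. Let $T$ be the torus of characters, defined in 2.3, which corresponds to the nontrivial part of $\rho_1$.

**Theorem A.** *$B_\chi=B_1$ for every $\chi\in T$ of finite order.*

**Theorem B.** *If $\rho_1$ is nontrivial, there are $\chi\in T$ of finite order and $h\in\mathfrak g(\mathbb R)$ with $B_\chi(h)<B_1(h)$.*

Several ingredients have a history.

- The matrices of 2.1 go back to Magnus [19] and Bachmuth [3]. Their values at characters of finite order give representations studied by Grunewald and Lubotzky [15]. Over a toral automorphism they form a relative of the spectral cocycle of [7].
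- Dimca and Papadima [11] exploited the action of an arithmetic group on a character torus.
- The proof of Theorem A is a uniqueness argument for $p$-adic distributions of moderate growth, in the spirit of [1].
- In Theorem B, formal linearization by superrigidity is used as in Cairns–Ghys [8]. The restrictive nature of constant periodic data is familiar from DeWitt–Gogolev [10].

Everything needed for Theorems A and B is proved below.

## 2. Proof of the Main Theorem

We first construct the $\rho_\chi$. We then deduce the Main Theorem and Theorem 1.1 from Theorems A and B, which are proved in Sections 3 and 4.

**2.1** Let $x_1,\dots,x_n$ be a basis of $\Phi$, and let $\mathbb T=\operatorname{Hom}(\Phi,S^1)=\mathbb R^n/\mathbb Z^n$. We write $\mathbf e:\mathbb R^n\to\mathbb T$ for the projection and $|\chi|$ for the distance from $\chi$ to the trivial character. Put
$$Z(\chi)=\{z:\Phi\to\mathbb C\ :\ z(fg)=z(f)+\chi(f)z(g)\}.$$
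The affine group of $\mathbb C$ is metabelian, so the values $z(x_i)$ identify $Z(\chi)$ with $\mathbb C^n$. The vector $\delta(\chi)=\chi-1$ lies in $Z(\chi)$, and its length is comparable to $|\chi|$. Put $H(\chi)=Z(\chi)/\mathbb C\delta(\chi)$. This space has dimension $n$ for $\chi=1$ and dimension $n-1$ otherwise.

For $\alpha\in\operatorname{Aut}\Phi$ let $\alpha\chi=\chi\circ\alpha^{-1}$, and define
$$J(\alpha,\chi):Z(\chi)\to Z(\alpha\chi),\qquad z\mapsto z\circ\alpha^{-1}.$$
The entries of $J(\alpha,\chi)$ are Laurent polynomials in the $\chi(x_i)$ with integer coefficients. The matrix $J(\alpha,1)$ is the linear map covering the action of $\alpha$ on $\mathbb T$. We have
$$J(\alpha\beta,\chi)=J(\alpha,\beta\chi)J(\beta,\chi),\qquad J(\alpha,\chi)\delta(\chi)=\delta(\alpha\chi).$$
Conjugation by $g\in\Phi$ acts by
$$z\mapsto\chi(g)^{-1}\bigl(z+z(g)\delta(\chi)\bigr),\tag{1}$$
hence by a scalar on $H(\chi)$.

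**2.2** Let $E$ be the group of pairs $(\gamma,\alpha)\in\Gamma\times\operatorname{Aut}\Phi$ such that $\alpha$ represents $\varphi(\gamma)$. It is an extension of $\Gamma$ by $\operatorname{Inn}\Phi$, and its action on $\mathbb T$ factors through $\Gamma$.

Suppose $\chi$ has finite order. Its stabilizer $E_\chi$ has finite index in $E$ and acts on $H(\chi)$. By Selberg's lemma, a finite index subgroup of $E_\chi$ has torsion-free image in $GL(H(\chi))$. By (1), the inner automorphisms in this subgroup act trivially. We therefore obtain a representation of a finite index subgroup of $\Gamma$. By (a) and (b) it determines a unique algebraic representation $\rho_\chi$ of $\mathbf G(\mathbb C)$ on $H(\chi)$. It has two properties.

(i) If $(\gamma,\alpha)\in E_\chi$, the eigenvalues of $\alpha$ on $H(\chi)$ are those of $\rho_\chi(\gamma)$, each multiplied by a root of unity. Indeed, the two operators have a common power.

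(ii) $\rho_{\gamma\chi}\cong\rho_\chi$, and so $B_{\gamma\chi}=B_\chi$, for all $\gamma\in\Gamma$. Indeed, by uniqueness $J(\alpha,\chi)$ intertwines $\rho_\chi(g)$ with $\rho_{\gamma\chi}(\gamma g\gamma^{-1})$.

**2.3** Replace $\Gamma$ by a finite index subgroup so that $J(\alpha,1)=\rho_1(\gamma)$ on $E$. Then $\rho_1$ is defined over $\mathbb Q$. Let $V\subset\mathbb R^n$ be the span of its nontrivial rational irreducible summands, and let $T=\mathbf e(V)$.

If $\rho_1$ were nontrivial, Theorems A and B would contradict each other. This proves the Main Theorem.

**2.4** We prove Theorem 1.1 for $d=2$. A lattice is virtually a product of irreducible ones, so we may assume (a), (b), (c). By the Main Theorem we may also assume that $\Gamma$ acts trivially on $\mathbb T$.

Choose $\chi\in\mathbb T$ with algebraically independent coordinates. By the Magnus embedding [19], $\chi$ and the functions $z\in Z(\chi)$ separate the points of $\Phi$. Thus $\alpha\mapsto J(\alpha,\chi)$ is faithful on automorphisms which are trivial on $\Phi/\Phi'$.

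By (1), $\operatorname{End}H(\chi)$ is a representation of $\Gamma$. After shrinking $\Gamma$ it is algebraic, so its traces are algebraic numbers. The trace of $\gamma$ is
$$\bigl(\operatorname{tr}J(\alpha,\chi)-1\bigr)\bigl(\operatorname{tr}J(\alpha^{-1},\chi)-1\bigr),$$
the value at $\chi$ of an integer Laurent polynomial. That polynomial must be constant, and at the trivial character it equals $(n-1)^2$. So the representation is trivial.

Each $J(\alpha,\chi)$ therefore fixes $\delta(\chi)$ and is scalar on $H(\chi)$. Such matrices form a solvable group. Hence $\varphi(\Gamma)$ is solvable, and it is finite by property (T).

**2.5** Now let $d\ge3$, and let $K=F^{(d-1)}/F^{(d)}$. By induction we may assume that $\Gamma$ maps trivially to $\operatorname{Out}(\Phi_{d-1})$. Each $\gamma$ is then represented by an automorphism $\alpha$ which is the identity on $\Phi_d/K=\Phi_{d-1}$. Since $\Phi_{d-1}$ has trivial centre [2], $\alpha$ is unique up to conjugation by an element of the abelian group $K$. So $\Gamma$ acts on $K$.

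The group $\Phi_d$ is residually torsion-free nilpotent [14]. Each $\alpha$ is trivial on the abelianization, so it acts unipotently on the rational Lie algebra of every lower central quotient. Hence $\Gamma$ acts unipotently on the span of the image of $K$ there. This action is trivial, because $\Gamma$ has finite abelianization. Thus every $\alpha$ is the identity on both $K$ and $\Phi_d/K$. Such automorphisms commute with each other, so the image of $\Gamma$ is abelian, and therefore finite. This proves Theorem 1.1.

## 3. The Trace Form at the Finite Places

Fix a prime $p$ and a field isomorphism $\mathbb C\cong\overline{\mathbb Q}_p$. Let $U$ be the character group of the torus $T$, let $D$ be its rank, and put $U_p=U\otimes\mathbb Z_p$. The representation of $\mathbf G$ on $U\otimes\mathbb Q$ has no nonzero invariants. The subgroup $T[p^r]$ is dual to $U/p^rU$.

**3.1 Lemma.** *Let $\Delta$ have finite index in $\Gamma$ and act trivially on $U/pU$. Let $Y\subset U_p\setminus\{0\}$ be compact. There is an integer $c$ such that, for all $u\in Y$ and all large $s$, the $\Delta$-orbit of $u$ in $U/p^sU$ has cardinality divisible by $p^{3s-c}$.*

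*Proof.* The group $\Delta$ acts on $U/p^sU$ through a $p$-group, so it suffices to bound the cardinality from below.

We first show that $\dim\mathbf Gu\ge3$. Over $\overline{\mathbb Q}_p$ some simple factor $\mathbf S$ moves $u$. After a projection we may suppose that $u$ is a nonzero vector of a nontrivial irreducible $\mathbf S$-module $X$. The projective closure of $\mathbf Su$ meets the hyperplane at infinity $\mathbb P(X)$ in a nonempty invariant closed set of dimension $\dim\mathbf Su-1$. This set contains a closed orbit, which is a flag variety of $\mathbf S$ different from a point. By (c) its dimension is at least two, as required.

Choose $\xi_1,\xi_2,\xi_3\in\mathfrak g(\mathbb Q_p)$ such that the $\xi_iu$ are independent. For small $t\in\mathbb Z_p^3$, the element $g_t=\exp\sum t_i\xi_i$ lies in the closure of $\Delta$, by (b). The derivative of $t\mapsto g_tu$ at $0$ is injective. So there is $\epsilon>0$ such that
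$$\|g_tu'-g_{t'}u'\|\ge\epsilon\|t-t'\|$$
for all small $t,t'$ and all $u'$ near $u$. The orbit of each such $u'$ thus has at least a fixed multiple of $p^{3s}$ residues modulo $p^s$. Compactness of $Y$ finishes the proof. ∎

**3.2** Let $\psi\in T$ have finite order prime to $p$, and let $O$ be the unramified extension of $\mathbb Z_p$ generated by its values. We regard $R_r=O[U/p^rU]$ as a ring of functions on $T[p^r]$. Take $\gamma\in\Gamma$ congruent to $1$ modulo $p^2$, put $\xi=\log\gamma\in\mathfrak g(\mathbb Q_p)$, and set
$$b(\chi)=B_{\psi\chi}(\xi),\qquad\chi\in T[p^\infty].$$

**Lemma.** *There is an integer $c$ such that the restriction of $p^{2r+c}b$ to $T[p^r]$ lies in $R_r$ for every $r\ge1$.*

*Proof.* Choose $(\gamma,\alpha)\in E$. Passing to a power multiplies $b$ by a nonzero integer. So we may assume that $\gamma$ fixes $\psi$, that $\gamma$ acts trivially on $U/pU$, and that $J(\alpha,\psi)\equiv1\pmod p$.

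Define an operator $P$ on $R_r^n$ by
$$(Pf)(\gamma\chi)=J(\alpha,\psi\chi)f(\chi).$$
It is semilinear over the action of $\gamma$ on $R_r$. Let $\mathfrak m$ be the maximal ideal of $R_r/p$; it satisfies $\mathfrak m^{Dp^r}=0$. The element $\gamma$ is trivial on $\mathfrak m/\mathfrak m^2=U\otimes O/p$, and $P$ is the identity modulo $\mathfrak m$. So $P$ is the identity on the graded pieces of the $\mathfrak m$-adic filtration of $(R_r/p)^n$, and
$$(P-1)^{Dp^r}\equiv0\pmod p.$$

Fix $e$ with $p^e\ge D$. Then $P^{p^{r+e}}\equiv1\pmod p$, and so $P^k\equiv1\pmod{p^2}$ for $k=p^{r+e+1}$. Since $\gamma^k$ is trivial on $T[p^r]$, the operator $P^k$ is multiplication by the matrix function $J_k(\chi)=J(\alpha^k,\psi\chi)$. Thus $J_k\in1+p^2M_n(R_r)$. Its logarithm converges in $M_n(R_r)$, and
$$\operatorname{tr}(\log J_k)^2\in R_r .$$

We evaluate this element at $\chi$. The eigenvalues of $J_k(\chi)$ are those of $\alpha^k$ on $H(\psi\chi)$, together with the eigenvalue $1$ on $\delta(\psi\chi)$ if $\psi\chi\ne1$. The $p$-adic logarithm kills roots of unity. By 2.2(i), the logarithms of the eigenvalues on $H(\psi\chi)$ are therefore the eigenvalues of $k\,d\rho_{\psi\chi}(\xi)$. The value at $\chi$ is thus $k^2b(\chi)$. ∎

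**3.3** *Proof of Theorem A.* On $T[p^r]$ write
$$b(\chi)=\sum_{u\in U/p^rU}\mu_r(u)\,u(\chi).$$
By 3.2, $\mu_r$ takes values in $p^{-2r-c}O$. For $s\ge r$, the coefficient $\mu_r(u)$ is the sum of $\mu_s$ over the fibre of $U/p^sU\to U/p^rU$ above $u$.

Fix $r$ and $u\ne0$. Let $\Delta$ consist of the elements of $\Gamma$ which fix $\psi$ and act trivially on $U/p^rU$. By 2.2(ii), $b$ is $\Delta$-invariant, and hence so is $\mu_s$. The fibre above $u$ is a union of $\Delta$-orbits, and Lemma 3.1 applies with $Y=u+p^rU_p$. We conclude that
$$\mu_r(u)\in p^{3s-2s-c'}O$$
with $c'$ independent of $s$. Letting $s\to\infty$ gives $\mu_r(u)=0$. So $b$ is constant.

By (b), the vectors $\xi$ allowed in 3.2 are dense in a neighbourhood of $0$ in $\mathfrak g(\mathbb Q_p)$. Hence $B_{\psi\chi}=B_\psi$ for all $\chi\in T[p^\infty]$. Removing the primary components of a character one prime at a time, we arrive at $B_1$. ∎

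## 4. Periodic Characters near the Trivial One

We look for a periodic orbit in $T$ which spends most of its time near $1$ and at one moment comes exceptionally close to $1$. As the orbit moves away again, $\delta$ grows by a large factor. This growth is lost to the quotient $H$.

**4.1** By Zariski density there is a semisimple $\gamma\in\Gamma$ such that $A=\rho_1(\gamma)$ has infinite order. Fix $(\gamma,\alpha)\in E$. Write $J(\chi)=J(\alpha,\chi)$, and let $\bar J(\chi):H(\chi)\to H(\gamma\chi)$ be the induced map.

Let $\exp h$, with $h\in\mathfrak g(\mathbb R)$, be the hyperbolic part of $\gamma$. For any algebraic representation $\rho$, the eigenvalues of $d\rho(h)$ are the logarithms of the absolute values of the eigenvalues of $\rho(\gamma)$. Their sum is zero. Denote them, for $\rho_1$, by $w_1\ge\dots\ge w_n$, and put
$$W_i=w_1+\dots+w_i,\qquad W=\max_iW_i.$$
By Kronecker's theorem, $W>0$. Fix a Hermitian norm on $\mathbb C^n$ for which $A$ is normal, so that $\|\Lambda^iA\|=e^{W_i}$.

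Below, $M\ge2$ is an integer. Constants $C,C_1,C_2$ do not depend on $M$, while constants $C_M$ may.

**4.2 Lemma.** *There are Hermitian norms $|\cdot|_\chi$ on $Z(\chi)$, within a factor $2$ of the fixed norm, such that the quotient norms on $H(\chi)$ satisfy, for $\chi\ne1$ and $1\le i\le n-1$,*
$$\|\Lambda^i\bar J(\chi)\|\le e^{\kappa(\chi)+W_i},\tag{2}$$
$$\|\Lambda^i\bar J(\chi)\|\le e^{\kappa(\chi)+W_{i+1}}\,\frac{|\delta(\chi)|_\chi}{|\delta(\gamma\chi)|_{\gamma\chi}},\tag{3}$$
*where $\kappa(\chi)=\min(C_1,\,C_M|\chi|^M)$.*

*Proof.* Let $\mathcal O$ be the algebra of $M$-jets at $1$ of smooth complex functions on $\mathbb T$. The group $E$ acts on $\mathcal O^n$ by $(\beta f)(\beta\chi)=J(\beta,\chi)f(\chi)$, and it fixes $\delta$. View $\mathcal O^n$ as a real vector space. Let $\mathbf L$ and $\mathbf N$ be the Zariski closures of the images of $E$ and of $\operatorname{Inn}\Phi$.

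By (1), an inner automorphism acts by a unipotent map of the form
$$f\mapsto e^{\ell}\bigl(f+\lambda(f)\delta\bigr),\tag{4}$$
where $\ell$ is an imaginary linear form on $\mathbb R^n$ and $\lambda:\mathcal O^n\to\mathcal O$ is $\mathcal O$-linear. Maps of this form are closed under products and real powers. So every element of $\mathbf N(\mathbb R)$ has the form (4).

The homomorphism $E\to\mathbf L/\mathbf N$ factors through $\Gamma$. By (a), the image of $\gamma$ is semisimple. In the Jordan decomposition $\alpha=\alpha_u\alpha_s$ on $\mathcal O^n$ we therefore have $\alpha_u\in\mathbf N(\mathbb R)$. Write $\alpha_u^{-1}$ in the form (4) and choose a smooth representative of $\lambda$. Then $\alpha_s$ is induced by a smooth family of maps
$$\tilde J(\chi):Z(\chi)\to Z(\gamma\chi),$$
defined near $1$. Each of them sends $\delta(\chi)$ to a multiple of $\delta(\gamma\chi)$, and induces $\bar J(\chi)$ up to a scalar of modulus one.

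The semisimple operator $\alpha_s$ preserves the subspace of jets vanishing at $1$ and acts on the quotient by $A$. An invariant complement gives a smooth matrix function $\Theta$ with $\Theta(1)=1$ and
$$\Theta(\gamma\chi)^{-1}\tilde J(\chi)\Theta(\chi)=A+O(|\chi|^{M+1}).$$
Since $\alpha_s\delta=\delta$, we also have $\tilde J(\chi)\delta(\chi)=(1+O(|\chi|^M))\,\delta(\gamma\chi)$. Put $|z|_\chi=|\Theta(\chi)^{-1}z|$ in a small neighbourhood of $1$, and $|z|_\chi=|z|$ elsewhere.

Let $S$ be an isomorphism of Hermitian spaces, let $\delta\neq0$ be a vector, and let $\bar S$ be the induced map of the quotients by $\delta$ and $S\delta$. For a multivector $\omega$ with image $\bar\omega$ in the quotient, $|\delta\wedge\omega|=|\delta|\,|\bar\omega|$. Hence
$$\|\Lambda^i\bar S\|\le\|\Lambda^iS\|,\qquad \|\Lambda^i\bar S\|\le\|\Lambda^{i+1}S\|\,\frac{|\delta|}{|S\delta|}.$$
With $S=J(\chi)$ this gives (2) and (3) with $C_1$ in place of $\kappa$. With $S=\tilde J(\chi)$ it gives them near $1$ with $C_M|\chi|^M$ in place of $\kappa$. After enlarging $C_M$, the latter bound holds everywhere. ∎

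**4.3** We construct the orbit. Let $V_0\subset V$ be the rational subspace which belongs to the eigenvalues of $A$ that are not roots of unity, and let $q=\dim V_0$. Decompose
$$V_0=V^-\oplus V^0\oplus V^+$$
according as the eigenvalues have modulus less than, equal to, or greater than one. Superscripts will denote the components of a vector. The space $V^+$ is nonzero, and $A$ is an isometry of $V^0$. For some $a>0$, both $A|_{V^-}$ and $A^{-1}|_{V^+}$ have norm at most $e^{-a}$.

Let $\eta>0$ be small, depending on $M$. No constant below depends on $\eta$. Minkowski's theorem gives a nonzero $v\in V_0\cap\mathbb Z^n$ with
$$|v^0|\le\eta,\qquad|v|\le C\eta^{-q}.$$
Apply Dirichlet's theorem to the rotation angles of $A^{\lceil1/\eta\rceil}$ on $V^0$. This gives an integer $N$ with
$$\eta^{-1}\le N\le2\eta^{-M},\qquad\|(A^N-1)|_{V^0}\|\le C\eta^{(M-1)/q}.$$

Let $S=A^N|_{V_0}$, and define rational vectors
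$$y_0=(1+S^2)^{-1}(1-S)v,\qquad y_1=(1+S^2)^{-1}(1+S)v.$$
They satisfy $Sy_0=y_1-v$ and $Sy_1=-y_0+v$. So $\chi=\mathbf e(y_0)$ is a point of finite order in $T$, with
$$\gamma^N\chi=\mathbf e(y_1),\qquad\gamma^{2N}\chi=\chi^{-1},\qquad\gamma^{4N}\chi=\chi .$$
The points $\chi_t=\gamma^t\chi$, for $t\in\mathbb Z/4N$, are the $\mathbf e(\pm A^jy_k)$ with $0\le j<N$ and $k=0,1$.

From the formulas, $|y_k^-|$ and $|Sy_k^+|$ are at most $C|v|$. Also $|y_1^0|\le C\eta$ and $|y_0^0|\le C\eta^{1+(M-1)/q}$. Therefore
$$|A^jy_k|\le|y_k^0|+C\eta^{-q}\bigl(e^{-aj}+e^{-a(N-j)}\bigr).\tag{5}$$

**4.4 Lemma.** *The character $\chi$ is nontrivial, and*
$$\sum_t\kappa(\chi_t)\le C_2\log\frac1\eta+C_M,\qquad \min_t|\chi_t|\le C\eta^{(M-1)/q},\qquad\max_t|\chi_t|\ge C^{-1}.$$

*Proof.* By (5), $|\chi_t|\le C\eta$ for all but at most $C\log(1/\eta)$ values of $t$. Each exceptional value contributes at most $C_1$ to the sum. The others together contribute at most $4N\,C_M(C\eta)^M$, which is bounded independently of $\eta$. This proves the first inequality.

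The second inequality is (5) for $k=0$ and $j=\lfloor N/2\rfloor$. If $\chi$ were trivial, this short vector $A^jy_0$ would be integral, hence zero. Then $Sv=v$, which the definition of $V_0$ forbids.

Finally, choose a small $\epsilon>0$, depending only on $A$, with the following property: a point of $\mathbf e(V_0)$ within $\epsilon$ of $1$ has a unique lift of length at most $\epsilon$, this lift lies in $V_0$, and $A$ carries it to the short lift of the image point whenever that exists. Suppose all $|\chi_t|\le\epsilon$. Then the short lift $y$ of $\chi$ satisfies $A^{4N}y=y$. So $y=0$, a contradiction. ∎

**4.5** *Proof of Theorem B.* Fix $M$ with $(M-1)/q>C_2$. Let $w'_1\ge\dots\ge w'_{n-1}$ be the eigenvalues of $d\rho_\chi(h)$, and let $W'_i$ be their partial sums, with $W'_0=0$. By 2.2(i), the spectral radius of $\alpha^{4N}$ on $\Lambda^iH(\chi)$ is $e^{4NW'_i}$. Hence
$$4NW_i'\le\sum_t\log\|\Lambda^i\bar J(\chi_t)\|.$$

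Apply (2) to all the terms, or apply (3) to all of them, in which case the ratios telescope. By 4.4 we get
$$W_i'\le\min(W_i,W_{i+1})+\frac{C_2\log(1/\eta)+C_M}{4N}.$$
The error tends to zero with $\eta$. The semisimple group $\mathbf G$ has only finitely many representations of dimension $n-1$ up to isomorphism, so the $W'_i$ range over a finite set. For small $\eta$ it follows that
$$W_i'\le\min(W_i,W_{i+1}).\tag{6}$$

Next apply (3) along the arc of the cycle which leads from the point nearest to $1$ to the point farthest from $1$, and apply (2) along the remaining arc. By 4.4 the product of the ratios is at most $C\eta^{(M-1)/q}$. Thus
$$4N(W_i'-W)\le\Bigl(C_2-\frac{M-1}{q}\Bigr)\log\frac1\eta+C_M.$$
For small $\eta$ the right side is negative, so
$$W'_i<W\quad\text{for all } i.\tag{7}$$

Compare the vectors $(w'_1,\dots,w'_{n-1},0)$ and $(w_1,\dots,w_n)$. Both have sum zero. For $i<n$, the sum of the $i$ largest entries of the first is $\max(W'_i,W'_{i-1})$, which is at most $W_i$ by (6). So the second vector majorizes the first. By (7) they are not rearrangements of each other. Strict convexity of the square gives
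$$B_\chi(h)=\sum(w_i')^2<\sum w_i^2=B_1(h).\qquad∎$$

## 5. Liftings and Low Rank

**5.1 Corollary.** *Let $\Pi$ be any group such that $\Pi/\Pi''$ is free metabelian of rank $n\ge3$. Then no finite index subgroup of $GL_n(\mathbb Z)$ lifts along $\operatorname{Out}(\Pi)\to GL_n(\mathbb Z)$. If $n=2g$, the same holds for $Sp_{2g}(\mathbb Z)$.*

*Proof.* Compose a lift with $\operatorname{Out}(\Pi)\to\operatorname{Out}(\Pi/\Pi'')$ and apply the Main Theorem. ∎

**5.2 Example.** For $n=2$ the corollary fails, since $\operatorname{Out}(\Phi)=GL_2(\mathbb Z)$ by Bachmuth [3]. One can see exactly where the argument stops.

For $\chi\ne1$ of finite order, $H(\chi)$ is a line. The stabilizer of $\chi$ acts on it by $\det J$, which is a signed monomial, hence a root of unity. So $B_\chi=0$, whereas $B_1\ne0$. The function $b$ of 3.2, for $\psi=1$, is a multiple of the indicator of the trivial character, and its Fourier coefficients are a fixed multiple of $p^{-2r}$. Thus the exponent $2r$ in 3.2 is sharp. It is balanced exactly by the two-dimensional orbits of $SL_2$ in the plane.

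**5.3** The Main Theorem also covers irreducible lattices of higher rank without property (T), provided no factor of the ambient group is locally isomorphic to $SL_2(\mathbb R)$ or $SL_2(\mathbb C)$. For Hilbert modular groups Lemma 3.1 fails, and I do not know the answer.

**Question.** Does every homomorphism $SL_2(\mathbb Z[\sqrt2])\to\operatorname{Out}(\Phi)$ have finite image?

## References

1. Y. Amice, J. Vélu, *Distributions $p$-adiques associées aux séries de Hecke*, Astérisque **24–25** (1975).
2. M. Auslander, R. C. Lyndon, *Commutator subgroups of free groups*, Amer. J. Math. **77** (1955).
3. S. Bachmuth, *Automorphisms of free metabelian groups*, Trans. Amer. Math. Soc. **118** (1965).
4. H. Bass, A. Lubotzky, *Nonarithmetic superrigid groups: counterexamples to Platonov's conjecture*, Ann. of Math. **151** (2000).
5. M. R. Bridson, B. Farb, *A remark about actions of lattices on free groups*, Topology Appl. **110** (2001).
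6. M. R. Bridson, R. D. Wade, *Actions of higher-rank lattices on free groups*, Compositio Math. **147** (2011).
7. A. I. Bufetov, B. Solomyak, *A spectral cocycle for substitution systems and translation flows*, J. Anal. Math. **141** (2020).
8. G. Cairns, É. Ghys, *The local linearization problem for smooth $SL(n)$-actions*, Enseign. Math. **43** (1997).
9. K. Corlette, *Archimedean superrigidity and hyperbolic geometry*, Ann. of Math. **135** (1992).
10. J. DeWitt, A. Gogolev, *Dominated splitting from constant periodic data and global rigidity of Anosov automorphisms*, Geom. Funct. Anal. **34** (2024).
11. A. Dimca, Ş. Papadima, *Arithmetic group symmetry and finiteness properties of Torelli groups*, Ann. of Math. **177** (2013).
12. D. Fisher, T. Hitchman, *Strengthening Kazhdan's property (T) by Bochner methods*, arXiv:math/0609663.
13. M. Gromov, R. Schoen, *Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one*, Publ. Math. IHES **76** (1992).
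14. K. W. Gruenberg, *Residual properties of infinite soluble groups*, Proc. London Math. Soc. **7** (1957).
15. F. Grunewald, A. Lubotzky, *Linear representations of the automorphism group of a free group*, Geom. Funct. Anal. **18** (2009).
16. V. Guirardel, C. Horbez, J. Lécureux, *Cocycle superrigidity from higher rank lattices to $\operatorname{Out}(F_N)$*, arXiv:2005.07477.
17. T. Haettel, *Hyperbolic rigidity of higher rank lattices*, with an appendix by V. Guirardel and C. Horbez, arXiv:1607.02004.
18. M. Handel, L. Mosher, *Hyperbolic actions and 2nd bounded cohomology of subgroups of $\operatorname{Out}(F_n)$. Part I*, arXiv:1511.06913.
19. W. Magnus, *On a theorem of Marshall Hall*, Ann. of Math. **40** (1939).
20. G. A. Margulis, *Discrete Subgroups of Semisimple Lie Groups*, Springer, 1991.
21. V. Platonov, A. Rapinchuk, *Algebraic Groups and Number Theory*, Academic Press, 1994.
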